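\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{A^{\rm inv}}
\newcommand{\AiT}{A^{\rm invT}}
\newcommand{\Lift}{\mathtt{Lift}}
\newcommand{\Msk}{M^{\rm sk}}

\title{Backward Stable Woodbury and Bordered Solves\\ via Preconditioning and Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

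\begin{document}
\maketitle

\begin{abstract}
This article gives backward stable algorithms for linear systems whose matrix is a rank-$k$ update, or a width-$k$ bordering, of a matrix $A$ that is available only through solvers for $A$ and $A^T$ with backward error $\eps$. We precondition the update by the triangular factor of a sketch, and we form the sketch by solves with $A^T$. After $\mathcal O(k)$ solves of setup, each right-hand side costs one solve, as in the Woodbury formula, and the backward error is $\mathcal O(\sqrt k\,\eps)$. There is no iterative refinement, and nothing is assumed about the conditioning of the updated matrix or of any intermediate matrix. A deterministic variant absorbs rank-one updates one at a time, with two solves each. It is stable whenever $k\eps\kappa\le10^{-3}$, where $\kappa$ is the condition number of $A$ on the scale of the update.

We also prove that the transposed solves are necessary. A deterministic method that makes $m$ solves with $A$ alone has worst-case backward error at least $\frac1{12}(\eps\kappa/(6\sqrt m))^m$, even for $k=1$ and with exact residuals. This settles, in the black-box solver model, a question of Hashemi and Nakatsukasa about three-solve modifications of the Sherman--Morrison formula.
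\end{abstract}

\section{Introduction}
A fast solver for a matrix $A\in\R^{n\times n}$ is routinely reused to solve the nearby problems
\begin{equation}\label{eq:problems}
(A+UV^T)x=b
\qquad\text{and}\qquad
\underbrace{\begin{bmatrix}A&U\\V^T&D\end{bmatrix}}_{K}
\begin{bmatrix}x\\y\end{bmatrix}=\begin{bmatrix}f\\g\end{bmatrix},
\end{equation}
where $U,V\in\R^{n\times k}$ and $D\in\R^{k\times k}$. The first is the case $D=-I$, $f=b$, $g=0$ of the second. Examples are given in Section~\ref{sec:apps}.

We work in the setting where the solver is a black box. All we know is that each call has a backward error of at most $\eps$. This covers sparse direct solvers, structured solvers, and iterative methods stopped on a backward error criterion. The factors of $A$, if there are any, cannot be updated.

The Sherman--Morrison--Woodbury formula and its bordered counterpart, block elimination, need $k$ solves of setup and one solve per right-hand side. Neither is backward stable. When $A$ is ill-conditioned, they write a moderate solution as a combination of very large vectors, and the residuals of those vectors survive the cancellation. For $k\ge2$ they can break down altogether when $A$ and $A+UV^T$ have condition numbers of order $\eps^{-1/2}$ (Example~\ref{ex:breakdown}).

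Our goal is to obtain backward stability at essentially the classical cost. The large vectors are the columns of the tall operator
\[
M=\begin{bmatrix}-A^{-1}U\\ I\end{bmatrix}\in\R^{(n+k)\times k}.
\]
Balabanov, Melnichenko and Mahoney~\cite{BMM} showed that Cholesky QR on a tall operator becomes safe if one computes the triangular factor $R$ of a sketch $SM$ and then applies the operator afresh to $R^{-1}$. We use the same principle for block elimination.

The obstacle is the sketch itself. A solve with $A$ has relative forward error up to $\eps\cond(A)$, and $M$ can be as ill-conditioned as $A$. A sketch formed by applying $M$ is therefore reliable only up to the same $\eps^{-1/2}$ barrier. We form it from the other side, by solves with $A^T$. The solver errors then perturb $S$ instead of $M$, and a slightly perturbed embedding is still an embedding.

This yields two algorithms. Randomized preconditioned block elimination (RPBE) does its setup in two parallel batches of solves. Incremental preconditioned block elimination (IPBE) is deterministic and uses the basis built so far as its sketch. Both are analyzed without dropping higher-order terms.

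\subsection{Definitions and notation}
\paragraph{General notation.}
Norms are spectral unless marked $F$, and $\cond_F(X)=\|X\|_F/\sigma_{\min}(X)$. We write $X^+$ for the pseudoinverse and $\fl(\cdot)$ for floating-point evaluation. The two block rows of $K$ and the relevant condition number are
\[
F=[A\ \ U],\qquad C=[V^T\ \ D],\qquad \kappa=\|A^{-1}\|\,\|F\|.
\]
We assume that $A$ is nonsingular and $C\ne0$. When $\|U\|\le\|A\|$, the number $\kappa$ is within a factor $\sqrt2$ of $\cond(A)$. Backward errors for the two problems in~\eqref{eq:problems} are measured by
\[
\eta(x)=\frac{\|b-(A+UV^T)x\|}{(\|A\|+\|U\|\|V\|)\|x\|+\|b\|},
\qquad
\beta(z)=\max\left\{\frac{\|f-Fz\|}{\|F\|\|z\|},\frac{\|g-Cz\|}{\|C\|\|z\|}\right\},
\]
with $0/0=0$. Thus $z$ solves exactly a system in which each block row of $K$ has a relative perturbation of at most $\beta(z)$~\cite[Theorem~7.1]{Higham}.

\paragraph{Operator notation.}
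As in~\cite{BMM}, square brackets mark a computed application. The solvers for $A$ and $A^T$ are $\Ai[\cdot]$ and $\AiT[\cdot]$, and they act on a matrix column by column. The solutions of $Fz=f$ are the vectors $z(f,y)$ below, and $\Lift[f,y]$ computes one of them with a single solve:
\[
z(f,y)=\begin{bmatrix}A^{-1}(f-Uy)\\y\end{bmatrix}=z(f,0)+My,
\qquad
\Lift[f,y]=\begin{bmatrix}\Ai[\fl(f-Uy)]\\y\end{bmatrix}.
\]
The range of $M$ is $\ker F$, and $\|y\|\le\|My\|$ for all $y$. The solution of least norm, $z_*=F^+f$, is orthogonal to $\ker F$.

\subsection{Applications}\label{sec:apps}
\paragraph{Structured matrices with a few exceptions.}
Dense boundary rows, periodic boundary conditions and local changes to a network are low-rank modifications of a matrix that has a fast solver~\cite{Hager}. The unmodified matrix may be far worse conditioned than the problem one wants to solve.

\paragraph{Continuation and bifurcation.}
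Near a turning point, a Jacobian is bordered precisely because it is nearly singular~\cite{Chan,Gov}. Our guarantees require no knowledge of its small singular values or their number.

\paragraph{Active-set methods.}
Schur-complement updating keeps one factorization and appends a border row and column at every iteration~\cite{GMSW}. IPBE supports this pattern, and its accuracy does not depend on the conditioning of the matrices visited along the way.

\subsection{Summary of contributions}
\paragraph{Prior work.}
Three lines of work are relevant.

\textit{The Sherman--Morrison--Woodbury formula.}
Its stability was studied by Yip~\cite{Yip}, posed as a research problem by Higham~\cite[Problem~26.2]{Higham}, and revisited by Ma et al.~\cite{Ma}. For $k=1$, Hashemi and Nakatsukasa proposed iterative refinement~\cite{HN1}, which may need many solves. In~\cite{HN2} they proved a backward error bound of order $\eps\kappa$ for the formula and introduced MSM, a modification that uses three solves. Their analysis assumes that solves with $A$ are normwise backward stable. MSM was stable in their experiments, and they left a proof of its stability or instability open.

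\textit{Bordered systems.}
Deflated block elimination~\cite{Chan,CR} computes the small singular triplets of $A$ explicitly. Govaerts' mixed block elimination (BEM)~\cite{Gov} treats $k=1$ and uses a solve with $A^T$ to predict $y$. The idea that a transposed solve can prevent cancellation is his. The closest result to ours is that of Govaerts and Pryce~\cite{GP93}, who proved BEM stable for width one and extended it to wider borders by recursion. The recursion makes each leading submatrix of $K$ the inner matrix of the next level. The stability constant is therefore compounded $k$ times, and every one of these submatrices must be kept away from singularity. They can all be singular when $A$ and $K$ are orthogonal: take $A=I$, $U=V=0$, and $D$ a cyclic shift.

\textit{Sketched preconditioning.}
The triangular factor of a sketch was used as a preconditioner for least squares by Rokhlin and Tygert~\cite{RT} and for Cholesky QR by Balabanov~\cite{Bal}, among others. Our starting vector is a sketch-and-solve initial guess, whose importance for stability is known from least squares~\cite{RT,EMN}. From~\cite{BMM} we take the preconditioning of a matrix-free operator, the columnwise inversion of the triangular factor, and the modular form of the analysis. That paper also factors a positive definite capacitance matrix as one of its applications. It bounds the loss of orthogonality and does not address backward stability of the resulting solves, nonsymmetric updates, or bordered systems.

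\paragraph{Contributions.}
\begin{itemize}
\item \textbf{Backward stability for every rank.}
RPBE and IPBE have backward error $\mathcal O(\sqrt k\,\eps)$ with one solve per right-hand side (Corollary~\ref{cor:gauss} and Theorem~\ref{thm:ipbe}). To our knowledge, these are the first black-box methods with a stability constant polynomial in $k$, and the first for general $k$ whose only conditioning hypothesis concerns $A$.
\item \textbf{A modular analysis.}
Theorem~\ref{thm:pbe} bounds the backward error of block elimination in terms of two measures of preconditioner quality. The conditioning of $K$ does not enter.
\item \textbf{Lower bounds.}
No deterministic method with a fixed number of solves with $A$, and no access to $A^T$, is backward stable (Theorem~\ref{thm:lower}). No method that relies on the two solvers alone can handle $\kappa=4/\eps$ (Proposition~\ref{prop:range}).
\end{itemize}
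Table~\ref{tab:summary} collects the costs and guarantees.

\begin{table}[htb]
\centering\footnotesize
\caption{Black-box methods for~\eqref{eq:problems}. Solves are counted as setup plus cost per right-hand side. For RPBE the failure probability is fixed.}
\label{tab:summary}
\begin{tabular}{@{}lllll@{}}
\toprule
Method & Solves & Uses $A^T$ & Backward error & Hypothesis\\
\midrule
Woodbury formula & $k+1$ & no & may break down & \\
Any deterministic method & $m$ in all & no & $\ge\frac1{12}(\eps\kappa/(6\sqrt m))^m$ & worst case, $k=1$\\
Recursive BEM~\cite{GP93} & $2k+1$ & yes & compounded $k$ times & one for each level\\
RPBE (this work) & $\mathcal O(k)+1$ & yes & $\mathcal O(\sqrt k\,\eps)$ & $\sqrt{k(n+k)}\,\eps\kappa\lesssim1$\\
IPBE (this work) & $2k+1$ & yes & $\mathcal O(\sqrt k\,\eps)$ & $k\eps\kappa\lesssim1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}
Section~\ref{sec:pbe} introduces preconditioned block elimination, and Section~\ref{sec:sketch} constructs the preconditioners. Section~\ref{sec:theory} states the stability results and the lower bounds. Section~\ref{sec:conclusion} concludes. The longer proofs are in Appendix~\ref{app}.

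\section{Preconditioned block elimination}\label{sec:pbe}
Given a basis $N$ of $\ker F$ and a solution $z_0$ of $Fz_0=f$, the second block row of $K$ determines the solution $z_0+Nc$. This is Algorithm~\ref{alg:pbe}. The matrix $H$ and its factorization are shared by all right-hand sides.

\begin{algorithm}[htb]
\caption{Preconditioned block elimination}\label{alg:pbe}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $N\in\R^{(n+k)\times k}$ with $FN\approx0$, a vector $z_0$ with $Fz_0\approx f$, and $C,g$.
\Statex \textbf{Output:} an approximate solution $\widehat z$ of $Fz=f$, $Cz=g$.
\State Form $H=CN$ and compute its QR factorization.
\State Solve $Hc=g-Cz_0$.
\State \textbf{return} $\widehat z=z_0+Nc$.
\end{algorithmic}
\end{algorithm}

Ordinary block elimination takes $N=M$ and $z_0=z(f,0)$. Then $H$ is the Schur complement $D-V^TA^{-1}U$, and for $D=-I$ the algorithm is the Woodbury formula.

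\begin{example}[The $\eps^{-1/2}$ barrier]\label{ex:breakdown}
Let $a=\sqrt\eps$ and
\[
A=\begin{bmatrix}a&0\\0&1\end{bmatrix},\quad
U=\begin{bmatrix}1-a&1\\1&a\end{bmatrix},\quad V=I,\quad
A+UV^T=\begin{bmatrix}1&1\\1&1+a\end{bmatrix}.
\]
Both $A$ and $A+UV^T$ have condition number of order $\eps^{-1/2}$. Suppose the solver is exact on the first column of $U$ and returns $(1/a,0)^T$ for the second. The residual of that answer has norm $a=\eps\|A\|/a$, so its backward error is $\eps$. The resulting capacitance matrix is $\bigl[\begin{smallmatrix}1/a&1/a\\1&1\end{smallmatrix}\bigr]$, which is singular. Iterative refinement cannot even start.
\end{example}

Every vector returned by $\Lift$ has a residual that is small relative to its own norm. Stability is lost only through cancellation in $z_0+Nc$. We therefore want a well-conditioned $N$, and a $z_0$ that is not much longer than $z_*$. Orthogonalizing the computed columns of $M$ would not help, since it would amplify their residuals. Instead we find a triangular $R$ for which $MR^{-1}$ is well-conditioned, and we call the solver on the columns of $UR^{-1}$.

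\section{Preconditioning via sketching}\label{sec:sketch}
Let $S=[S_1\ \ S_2]\in\R^{d\times(n+k)}$, where $S_1$ has $n$ columns, and let $Y=\AiT[S_1^T]$. Each column of $Y$ has a small residual, so the matrix $\widetilde S=[Y^TA\ \ S_2]$ is close to $S$. Whatever errors the solver made, the identity
\begin{equation}\label{eq:exact}
\widetilde S\,z(f,y)=Y^Tf+(S_2-Y^TU)\,y
\end{equation}
holds exactly for all $f$ and $y$. Hence $S_2-Y^TU$ is an exact sketch of $M$, and minimizing the norm of the right side of~\eqref{eq:exact} over $y$ produces a short solution of $Fz=f$. Algorithm~\ref{alg:rpbe} uses one QR factorization for both purposes.

\begin{algorithm}[htb]
\caption{Randomized preconditioned block elimination (RPBE)}\label{alg:rpbe}
\begin{algorithmic}[1]
\Statex \textbf{Input:} solvers $\Ai,\AiT$; matrices $U,C$; a sketching matrix $S$; a right-hand side $(f,g)$.
\Statex \textit{Setup}
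\State $Y=\AiT[S_1^T]$. \Comment{$d$ solves with $A^T$}
\State Form $\Msk=S_2-Y^TU$ and its thin QR factorization $\Msk=QR$.\label{ln:qr}
\State For $j=1,\dots,k$, solve $Rp_j=e_j$ and set $Ne_j=\Lift[0,p_j]$.\label{ln:N} \Comment{$k$ solves with $A$}
\Statex \textit{For each right-hand side}
\State Solve $Ry_0=-Q^T(Y^Tf)$ and set $z_0=\Lift[f,y_0]$.\label{ln:start} \Comment{one solve with $A$}
\State \textbf{return} the output of Algorithm~\ref{alg:pbe}.
\end{algorithmic}
\end{algorithm}

Besides the solves, the setup costs $\mathcal O((n+d)dk)$ operations and each right-hand side costs $\mathcal O((n+k)d)$. The solves depend on $U$ but not on $V$ or $D$.

If the columns of $U$ arrive one at a time, randomness is unnecessary. The transpose of a well-conditioned basis of $\ker F$ is itself a good sketch. With that sketch, line~\ref{ln:start} returns a vector nearly orthogonal to the basis, which is what is needed to extend it. Algorithm~\ref{alg:ipbe} does this, starting from an empty $N$. Each update costs two solves and $\mathcal O((n+k)k)$ further operations.

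\begin{algorithm}[htb]
\caption{Incremental preconditioned block elimination (IPBE)}\label{alg:ipbe}
\begin{algorithmic}[1]
\Statex \textbf{State:} a basis $N$; the matrices $Y,Q,R$ of Algorithm~\ref{alg:rpbe} for $S=N^T$; the QR factors of $H=CN$.
\Statex \textit{To append a border row and column, where $u$ is the new column of $U$}
\State Compute $z_0$ by line~\ref{ln:start} of Algorithm~\ref{alg:rpbe} with $f=-u$. If $N$ is empty, $z_0=\Ai[-u]$.
\State Scale $w=(z_0^T,1)^T$ by a power of two so that $1/3\le\|w\|\le1$.
\State Append a zero row to $N$, and then the column $w$.
\State Append the column $\AiT[w(1{:}n)]$ to $Y$.
\State Add the new row and column of $\Msk$ and of $H$. Update both QR factorizations by Givens rotations.
\Statex \textit{For each right-hand side}
\State Compute $z_0$ by line~\ref{ln:start} of Algorithm~\ref{alg:rpbe}, and \textbf{return} the output of Algorithm~\ref{alg:pbe}.
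\end{algorithmic}
\end{algorithm}

\section{Numerical stability analysis}\label{sec:theory}
We first analyze Algorithm~\ref{alg:pbe} for an arbitrary basis and starting vector. The results for RPBE and IPBE then follow from bounds on the quality of their sketches. The last subsection shows what cannot be achieved.

\subsection{Errors in solves and dense kernels}
\begin{assumption}[Black-box solvers]\label{as:solver}
For every $r$, the vectors $x=\Ai[r]$ and $x'=\AiT[r]$ satisfy
\[
\|Ax-r\|\le\eps\|A\|\|x\|,\qquad \|A^Tx'-r\|\le\eps\|A\|\|x'\|.
\]
No relation between the errors of different calls is assumed.
\end{assumption}

\begin{assumption}[Dense kernels]\label{as:dense}
We have $\eps\le0.01$, and the following hold.
\begin{enumerate}
\item[(i)] $\|\fl(X_1+X_2X_3)-(X_1+X_2X_3)\|\le\eps(\|X_1\|+\|X_2\|\|X_3\|)$.
\item[(ii)] A computed or updated QR factorization $\widehat Q,R$ of $X$ satisfies $\|QR-X\|\le\eps\|X\|$ and $\|\widehat Q-Q\|\le\eps$ for some $Q$ with orthonormal columns.
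\item[(iii)] Each solve with a nonsingular triangular $R$ is exact for some $R+\Delta R$ with $\|\Delta R\|\le\eps\|R\|$.
\item[(iv)] The solve in Algorithm~\ref{alg:pbe} is exact for some $H+\Delta H$ with $\|\Delta H\|\le\eps\|C\|\|N\|$.
\end{enumerate}
\end{assumption}

Standard kernels satisfy Assumption~\ref{as:dense} once $\eps$ exceeds the unit roundoff by a low-degree polynomial in the dimensions~\cite[Chapters~3, 8 and~19]{Higham}. For (iv), a zero pivot is replaced by a nonzero number at the roundoff level of $\|C\|\|N\|$, so the algorithm is defined even when $K$ is singular. Both assumptions are in force through Section~\ref{sec:woodbury}.

\begin{lemma}[One solve]\label{lem:lift}
The vector $w=\Lift[f,y]$ satisfies
\[
\|Fw-f\|\le2.5\,\eps\|F\|\|w\|,\qquad \|w-z(f,y)\|\le2.5\,\eps\kappa\|w\|.
\]
\end{lemma}
\begin{proof}
Write $w=(x^T,y^T)^T$. The two assumptions give
\[
\|Fw-f\|\le\eps(\|A\|\|x\|+\|U\|\|y\|+\|f\|)\le\sqrt2\,\eps\|F\|\|w\|+\eps(\|F\|\|w\|+\|Fw-f\|).
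\]
The first bound follows because $(1+\sqrt2)/0.99<2.5$. The nonzero block of $w-z(f,y)$ is $A^{-1}(Fw-f)$, which gives the second.
\end{proof}

\subsection{Stability of preconditioned block elimination}
\begin{theorem}[Stability for a general preconditioner]\label{thm:pbe}
Suppose that the inputs of Algorithm~\ref{alg:pbe} satisfy
\begin{equation}\label{eq:residuals}
\|FNe_j\|\le2.5\,\eps\|F\|\|Ne_j\|\quad(1\le j\le k),\qquad
\|Fz_0-f\|\le2.5\,\eps\|F\|\|z_0\|.
\end{equation}
Let $\chi,\vartheta\ge1$ be such that $\cond_F(N)\le\chi$ and $\|z_0\|\le\vartheta\|z_*\|$. If $32\,\chi\vartheta\,\eps\kappa\le1$, then
\[
\boxed{\ \beta(\widehat z)\le17\,\chi\vartheta\,\eps.\ }
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:pbe}.
\end{proof}

For ordinary block elimination, both $\chi$ and $\vartheta$ can be of order $\kappa$. The starting vector is compared with the shortest solution of the first block row, not with the solution of the whole system. This is why $K$ may be arbitrarily ill-conditioned.

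\subsection{Stability of the randomized algorithm}
The quality of a sketch is described by
\[
\sigma=\min_{w\in\ker F,\ \|w\|=1}\|Sw\|,\qquad
\tau=\max_{w\in\ker F,\ \|w\|=1}\frac{\|Sw\|}{\sigma},\qquad
\tau_f=\max\left\{1,\frac{\|Sz_*\|}{\sigma\|z_*\|}\right\}.
\]
We assume $\sigma>0$ and put $\omega=\eps\kappa\|S\|_F/\sigma$. Note that $\eps\kappa\le\omega$.

\begin{lemma}[The computed preconditioner]\label{lem:sketch}
If $\omega\le0.01$, the computed factor $R$ in Algorithm~\ref{alg:rpbe} is nonsingular, and the following hold.
\begin{enumerate}
\item[(a)] If $\sqrt k\,\tau\omega\le0.01$, line~\ref{ln:N} gives $\cond_F(N)\le1.25\sqrt k\,\tau$.
\item[(b)] Line~\ref{ln:start} gives $\|z_0\|\le1.6\,\tau_f\|z_*\|$.
\item[(c)] If $d=k$, line~\ref{ln:start} also gives $\|Sz_0\|\le14\,\eps\kappa\|S\|_F\|z_0\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sketch}.
\end{proof}

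\begin{theorem}[Stability of RPBE]\label{thm:rpbe}
If $\sqrt k\,\tau\omega\le0.01$, the output of Algorithm~\ref{alg:rpbe} satisfies
\[
\boxed{\ \beta(\widehat z)\le34\sqrt k\,\tau\tau_f\,\eps.\ }
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:lift} gives~\eqref{eq:residuals}, and Lemma~\ref{lem:sketch} allows $\chi\vartheta=2\sqrt k\,\tau\tau_f$. Since $\tau_f\le\|S\|_F/\sigma$, we have $32\chi\vartheta\eps\kappa\le64\sqrt k\,\tau\omega<1$. Apply Theorem~\ref{thm:pbe}.
\end{proof}

\begin{corollary}[Gaussian sketch]\label{cor:gauss}
Let $t>0$, and let $S$ have independent standard normal entries and $d\ge4(\sqrt k+t)^2$ rows. Suppose that $900\sqrt{k(n+k)}\,\eps\kappa\le1$. For each fixed $f$, with probability at least $1-4e^{-t^2/2}$,
\[
\beta(\widehat z)\le306\sqrt k\,\eps.
\]
\end{corollary}
\begin{proof}
The restriction of $S$ to $\ker F$ is a $d\times k$ Gaussian matrix. Its singular values are at least $\sqrt d-\sqrt k-t$ and at most $\sqrt d+\sqrt k+t$, each bound failing with probability at most $e^{-t^2/2}$~\cite[Theorem~II.13]{DS}. By Gaussian concentration, the same failure bound applies to $\|Sz_*\|\le(\sqrt d+t)\|z_*\|$ and to $\|S\|_F\le\sqrt{d(n+k)}+t$. Outside these four events, $\sigma\ge\sqrt d/2$, $\tau\le3$, $\tau_f\le3$ and $\|S\|_F/\sigma\le3\sqrt{n+k}$. Apply Theorem~\ref{thm:rpbe}.
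\end{proof}

The corollary treats the Gaussian samples as exact, while Theorem~\ref{thm:rpbe} applies to any stored $S$. The event in the corollary depends only on $S$ and the exact data. The bound therefore holds even if the solver errors depend on the sketch.

\subsection{Stability of the incremental algorithm}
\begin{theorem}[Stability of IPBE]\label{thm:ipbe}
Suppose that Algorithm~\ref{alg:ipbe} has absorbed $k$ columns and that $k\eps\kappa\le10^{-3}$. Then, for every $C$ and every right-hand side,
\[
\boxed{\ \beta(\widehat z)\le306\sqrt k\,\eps.\ }
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ipbe}.
\end{proof}

The updates and right-hand sides may depend on earlier outputs. For $k=1$ the algorithm makes three solves in total, one of them with $A^T$.

\begin{remark}[Singular $A$]
Suppose $A+A^T\succeq0$, with $A$ possibly singular, and that the solvers are available for $A+\delta I$, where $\delta=2000k\eps\|F\|\le\|F\|$. The shifted problem has $\kappa\le2\|F\|/\delta$, so Theorem~\ref{thm:ipbe} applies to it. The backward error for the original problem is then $\mathcal O(k\eps)$, with no conditioning hypothesis at all.
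\end{remark}

\subsection{Low-rank updates}\label{sec:woodbury}
For the first problem in~\eqref{eq:problems}, rescale $U$ and $V$ by reciprocal powers of two so that $1/2\le\|V\|\le1$. Then $\kappa\le2\|A^{-1}\|(\|A\|+\|U\|\|V\|)$.

\begin{corollary}[Stable Woodbury solve]\label{cor:woodbury}
Let $\widehat z=(x^T,y^T)^T$ be computed with $D=-I$, $f=b$ and $g=0$. If $\beta=\beta(\widehat z)\le0.04$, then $\eta(x)\le8\beta$. In particular, RPBE and IPBE give $\eta(x)=\mathcal O(\sqrt k\,\eps)$ under the hypotheses above, whatever the condition number of $A+UV^T$.
\end{corollary}
\begin{proof}
Since $\|C\|\le\sqrt2$, we have $\|V^Tx-y\|\le\sqrt2\,\beta\|\widehat z\|$. Hence $\|\widehat z\|\le\sqrt2\|x\|+\sqrt2\,\beta\|\widehat z\|$, which gives $\|\widehat z\|\le1.5\|x\|$. Therefore
\[
\|(A+UV^T)x-b\|\le\|F\widehat z-b\|+\|U\|\|V^Tx-y\|\le1.5\,\beta\bigl(\|F\|+\sqrt2\|U\|\bigr)\|x\|.
\]
Now use $\|F\|\le\|A\|+\|U\|$ and $\|U\|\le2\|U\|\|V\|$. The last claim is trivial if the bound on $\beta$ exceeds $0.04$, because $\eta\le1$ always.
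\end{proof}

\subsection{Limits of black-box methods}
The next theorem allows arbitrary exact computation and exact products with $A$. It therefore covers iterative refinement and transpose-free Krylov acceleration, in any precision.

\begin{theorem}[Transposed solves are necessary]\label{thm:lower}
Let $m\ge1$, $q\ge0$, $n\ge m+q+3$ and $4\le\kappa_0\le4/\eps$. Consider a deterministic algorithm that is given $U,V,b$ and accesses $A$ only through at most $m$ calls to $\Ai$ and at most $q$ exact products $x\mapsto Ax$. There is a problem with
\[
k=1,\qquad\kappa\le\kappa_0,\qquad\cond(A+UV^T)\le4,
\]
and a solver obeying Assumption~\ref{as:solver}, for which the output satisfies
\[
\boxed{\ \eta(\widehat x)\ge\frac1{12}\left(\frac{\eps\kappa_0}{6\sqrt m}\right)^{m}.\ }
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

For $m=3$, the bound is much larger than $\eps$ once $\kappa_0\gg\eps^{-2/3}$. If $\eps\kappa_0$ is any fixed small constant, it does not even tend to zero with $\eps$, and backward stability requires $\Omega(\log(1/\eps)/\log\log(1/\eps))$ solves. In the same regime IPBE needs three.

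Thus no three-solve method can be shown to be backward stable from the hypothesis of~\cite{HN2} that solves with $A$ are backward stable. This does not conflict with the experiments reported there. Solves that reuse one factorization make correlated errors, and that extra property can be enough for stability in practice~\cite{GP90}.

Finally, a restriction on $\eps\kappa$ is unavoidable.

\begin{proposition}[The range cannot pass $\eps^{-1}$]\label{prop:range}
Let $\eps\le1$. Consider a deterministic algorithm that accesses $A$ only through $\Ai$ and $\AiT$, with any number of calls. There is a problem with $k=1$, $\kappa\le4/\eps$ and $\cond(A+UV^T)\le2$, and solvers obeying Assumption~\ref{as:solver}, for which $\eta(\widehat x)\ge1/15$.
\end{proposition}
\begin{proof}
Take $A=\diag(\eps/2,\lambda)$ with $\lambda\in\{1,2\}$, $U=V=e_1$ and $b=e_2$. Both solvers may answer every $r$ with $x=(2\|r\|/\eps)e_1$, because $\|Ax-r\|\le2\|r\|=\eps\|x\|$. The output is then independent of $\lambda$. One of $|\widehat x_2-1|$ and $|2\widehat x_2-1|$ is at least $1/3$, so for one value of $\lambda$ the residual norm $\rho$ is at least $1/3$. Since $\|\widehat x\|\le1+\rho$, we get $\eta(\widehat x)\ge\rho/(4+3\rho)\ge1/15$.
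\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Low-rank updates and borders of any width can be handled in a backward stable way with one black-box solve per right-hand side. The update has to be preconditioned before the solver is called, and a sketch formed by transposed solves supplies the preconditioner for $\kappa$ up to order $1/(k\eps)$. Without the transpose, no fixed number of solves suffices for a deterministic method.

Some gaps remain. The upper and lower limits on $\eps\kappa$ differ by a factor of order $k$. When $\|U\|\gg\|A\|$, our hypothesis on $\kappa$ is stronger than the same hypothesis on $\cond(A)$. The lower bounds concern worst-case solvers and do not decide the stability of MSM with a particular solver such as Gaussian elimination with partial pivoting. The constants have not been optimized, and we report no numerical experiments.

\begin{thebibliography}{99}\small
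\bibitem{Bal} O. Balabanov. Randomized Cholesky QR factorizations. arXiv:2210.09953, 2022.
\bibitem{BMM} O. Balabanov, M. Melnichenko, and M. W. Mahoney. Stable matrix-free Q-less QR via preconditioning and randomization. arXiv:2610.16101, 2026.
\bibitem{Chan} T. F. Chan. Deflation techniques and block-elimination algorithms for solving bordered singular systems. \emph{SIAM J. Sci. Stat. Comput.}, 5, 1984.
\bibitem{CR} T. F. Chan and D. C. Resasco. Generalized deflated block-elimination. \emph{SIAM J. Numer. Anal.}, 23, 1986.
\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001.
\bibitem{EMN} E. N. Epperly, M. Meier, and Y. Nakatsukasa. Fast randomized least-squares solvers can be just as accurate and stable as classical direct solvers. arXiv:2406.03468, 2024.
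\bibitem{GMSW} P. E. Gill, W. Murray, M. A. Saunders, and M. H. Wright. Sparse matrix methods in optimization. \emph{SIAM J. Sci. Stat. Comput.}, 5, 1984.
\bibitem{Gov} W. Govaerts. Stable solvers and block elimination for bordered systems. \emph{SIAM J. Matrix Anal. Appl.}, 12, 1991.
\bibitem{GP90} W. Govaerts and J. D. Pryce. Block elimination with one refinement solves bordered linear systems accurately. \emph{BIT}, 30, 1990.
\bibitem{GP93} W. Govaerts and J. D. Pryce. Mixed block elimination for linear systems with wider borders. \emph{IMA J. Numer. Anal.}, 13, 1993.
\bibitem{Hager} W. W. Hager. Updating the inverse of a matrix. \emph{SIAM Rev.}, 31, 1989.
\bibitem{HN1} B. Hashemi and Y. Nakatsukasa. Instability of the Sherman--Morrison formula and stabilization by iterative refinement. Preprint, 2025.
\bibitem{HN2} B. Hashemi and Y. Nakatsukasa. Error bounds for the Sherman--Morrison formula and its modification with improved stability. arXiv:2609.12266, 2026.
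\bibitem{Higham} N. J. Higham. \emph{Accuracy and Stability of Numerical Algorithms}. SIAM, second edition, 2002.
\bibitem{Ma} L. Ma, C. Boutsikas, M. Ghadiri, and P. Drineas. A note on the stability of the Sherman--Morrison--Woodbury formula. Preprint, 2025.
\bibitem{RT} V. Rokhlin and M. Tygert. A fast randomized algorithm for overdetermined linear least-squares regression. \emph{Proc. Natl. Acad. Sci. USA}, 105, 2008.
\bibitem{Yip} E. L. Yip. A note on the stability of solving a rank-$p$ modification of a linear system by the Sherman--Morrison--Woodbury formula. \emph{SIAM J. Sci. Stat. Comput.}, 7, 1986.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Stability of preconditioned block elimination}\label{app:pbe}
\begin{proof}[Proof of Theorem~\ref{thm:pbe}]
Let $c$ be the computed coefficient vector and put $\Lambda=\|z_0\|+\|N\|_F\|c\|$. We bound both residuals in terms of $\Lambda$, and then bound $\Lambda$ in terms of $\|\widehat z\|$.

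The output is $\widehat z=z_0+Nc+e$ with $\|e\|\le\eps\Lambda$. By~\eqref{eq:residuals}, $\|FN\|_F\le2.5\eps\|F\|\|N\|_F$, so
\begin{equation}\label{eq:r1}
\|F\widehat z-f\|\le3.5\,\eps\|F\|\Lambda.
\end{equation}
The small system satisfies $(CN+E)c=g-Cz_0+e'$, where $\|E\|\le2\eps\|C\|\|N\|$ and $\|e'\|\le\eps(\|g\|+\|C\|\|z_0\|)$. Hence $C\widehat z-g=e'-Ec+Ce$ has norm at most $\eps\|g\|+3\eps\|C\|\Lambda$. Substituting $\|g\|\le(1+\eps)\|C\|\Lambda+\|C\widehat z-g\|$ gives
\begin{equation}\label{eq:r2}
\|C\widehat z-g\|\le\frac{4+\eps}{1-\eps}\,\eps\|C\|\Lambda\le4.1\,\eps\|C\|\Lambda.
\end{equation}

Since $FF^T\succeq AA^T$, we have $\|F^+\|\le\|A^{-1}\|$. The identity $z_*=F^+F\widehat z-F^+(F\widehat z-f)$ and~\eqref{eq:r1} then yield
\[
\|z_0\|\le\vartheta\|z_*\|\le\vartheta\bigl(\|\widehat z\|+3.5\,\eps\kappa\Lambda\bigr).
\]
Also $\|N\|_F\|c\|\le\chi\|Nc\|\le\chi(\|\widehat z\|+\|z_0\|+\eps\Lambda)$. Using $\chi,\vartheta,\kappa\ge1$, we obtain
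\[
\Lambda\le\chi\|\widehat z\|+2\chi\|z_0\|+\eps\chi\Lambda\le3\chi\vartheta\|\widehat z\|+8\chi\vartheta\,\eps\kappa\Lambda.
\]
The last term is at most $\Lambda/4$, so $\Lambda\le4\chi\vartheta\|\widehat z\|$. Insert this in~\eqref{eq:r1} and~\eqref{eq:r2}.
\end{proof}

\subsection{The computed preconditioner}\label{app:sketch}
\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
All error bounds are homogeneous, so we may rescale $S$ in the analysis and take $\sigma=1$. Write $s=\|S\|_F\ge1$, so that $\omega=\eps\kappa s$.

\emph{The sketch.}
Let $r$ be a column of $S_1^T$ and $x'$ the corresponding column of $Y$. Assumption~\ref{as:solver} gives $\|x'\|\le\|A^{-1}\|\|r\|/(1-\eps\kappa)$ and $\|A^Tx'-r\|\le\eps\|A\|\|x'\|$. Summing squares over the columns,
\begin{equation}\label{eq:Y}
\|F\|\|Y\|_F\le1.02\,\kappa s,\qquad\|\widetilde S-S\|\le1.02\,\omega.
\end{equation}
By~\eqref{eq:exact}, $S_2-Y^TU=\widetilde SM$, and $\|S_2\|+\|Y\|\|U\|\le2.02\kappa s$. Forming this matrix incurs an error of at most $2.02\omega$, and factoring it incurs at most $2.05\omega$. With the exactly orthonormal $Q$ of Assumption~\ref{as:dense}, we therefore have
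\begin{equation}\label{eq:QR}
QR=\widetilde SM+\Delta,\qquad\|\Delta\|\le4.07\,\omega,\qquad\|R\|\le2.07\,\kappa s.
\end{equation}
Since $\|y\|\le\|My\|$, equations~\eqref{eq:Y} and~\eqref{eq:QR} give $\|QRy-SMy\|\le5.1\omega\|My\|$. Hence
\begin{equation}\label{eq:equiv}
(1-5.1\omega)\|My\|\le\|Ry\|\le(\tau+5.1\omega)\|My\|\qquad\text{for all }y.
\end{equation}
In particular $R$ is nonsingular. Every triangular solve with $R$ has $\|\Delta R\|\le2.07\omega$.

\emph{Part (a).}
We have $(R+\Delta R_j)p_j=e_j$. By~\eqref{eq:equiv},
\[
(1-5.1\omega)\|Mp_j\|\le1+2.07\,\omega\|Mp_j\|,
\]
so $\|p_j\|\le\|Mp_j\|\le1.08$. Also $\|MR^{-1}\|\le1.06$ by~\eqref{eq:equiv}, and thus
\[
\|Mp_j-MR^{-1}e_j\|=\|MR^{-1}\Delta R_jp_j\|\le2.4\,\omega.
\]
Lemma~\ref{lem:lift} gives $\|Ne_j-Mp_j\|\le2.5\omega\|Ne_j\|$. It follows that $\|Ne_j\|\le1.11$ and $\|Ne_j-Mp_j\|\le2.8\omega$. Consequently $\|N\|_F\le1.11\sqrt k$ and
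\[
\sigma_{\min}(N)\ge\sigma_{\min}(MR^{-1})-5.2\sqrt k\,\omega\ge\frac1{1.051\,\tau}-\frac{0.052}{\tau}\ge\frac{0.899}{\tau}.
\]
The quotient of these bounds is less than $1.25\sqrt k\,\tau$.

\emph{Part (b).}
The computed value of $\widehat Q^T(Y^Tf)$ differs from $Q^TY^Tf$ by a vector $e$ with $\|e\|\le3.031\eps\|Y\|\|f\|$. Since $\|f\|\le\|F\|\|z_*\|$, equation~\eqref{eq:Y} gives $\|e\|\le3.1\omega\|z_*\|$. The triangular solve yields $Q^TY^Tf=-Ry_0-\Delta R\,y_0-e$. Combining this with~\eqref{eq:exact} and~\eqref{eq:QR}, we find that for every $y$,
\begin{equation}\label{eq:normal}
Q^T\widetilde S\,z(f,y)=R(y-y_0)-Q^T\Delta y-\Delta R\,y_0-e.
\end{equation}
Let $y_*$ consist of the last $k$ entries of $z_*$, so that $z_*=z(f,y_*)$, and put $w=M(y_0-y_*)$. Then $\|y_*\|\le\|z_*\|$ and $\|y_0\|\le\|z_*\|+\|w\|$. Taking $y=y_*$ in~\eqref{eq:normal} and using~\eqref{eq:equiv} gives
\[
(1-5.1\omega)\|w\|\le\bigl(\tau_f+(1.02+4.07+3.1)\omega\bigr)\|z_*\|+2.07\,\omega(\|z_*\|+\|w\|).
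\]
Hence $\|w\|\le1.19\tau_f\|z_*\|$. The vectors $z_*$ and $w$ are orthogonal and sum to $z(f,y_0)$, so $\|z(f,y_0)\|\le1.555\tau_f\|z_*\|$. By Lemma~\ref{lem:lift}, $\|z_0\|\le\|z(f,y_0)\|/0.975\le1.6\tau_f\|z_*\|$.

\emph{Part (c).}
Now $Q$ is square. Put $z=z(f,y_0)$, so that $\|y_0\|\le\|z\|$ and $\|z_*\|\le\|z\|$. Taking $y=y_0$ in~\eqref{eq:normal} gives $\|\widetilde Sz\|\le(4.07+2.07+3.1)\omega\|z\|$, and then $\|Sz\|\le10.3\omega\|z\|$ by~\eqref{eq:Y}. Lemma~\ref{lem:lift} gives $\|z\|\le1.025\|z_0\|$ and $\|S(z_0-z)\|\le2.5\omega\|z_0\|$. Therefore $\|Sz_0\|\le14\omega\|z_0\|$.
\end{proof}

\subsection{Stability of the incremental algorithm}\label{app:ipbe}
\begin{proof}[Proof of Theorem~\ref{thm:ipbe}]
Let $F_j$ and $N_j$ denote $F$ and $N$ after $j$ updates, and let $\overline N_j$ be $N_j$ with its columns scaled to unit norm. Since $\|F_j\|\le\|F\|$, the condition number at every stage is at most $\kappa$.

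The column added in step $j+1$ is a multiple of $(z_0^T,1)^T$, and $F_{j+1}(z_0^T,1)^T=F_jz_0+u$. Scaling by a power of two and padding with zeros are exact. By Lemma~\ref{lem:lift}, every column $w$ of $N_j$ therefore satisfies
\begin{equation}\label{eq:cols}
\|F_jw\|\le2.5\,\eps\|F\|\|w\|.
\end{equation}
We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
\|\overline N_j^T\overline N_j-I\|_F^2\le2(j-1)\bigl(42\sqrt k\,\eps\kappa\bigr)^2.
\end{equation}
This is clear for $j=1$.

Assume~\eqref{eq:induction} for some $j\le k$. Its right side is at most $(60k\eps\kappa)^2\le0.06^2$. The singular values of $\overline N_j$ thus lie in $[0.96,1.03]$, and those of $N_j$ lie in $[0.32,1.03]$. Subtracting $A^{-1}F_jw$ from the first $n$ entries of each column $w$ produces a matrix $N'$ with columns in $\ker F_j$. By~\eqref{eq:cols},
\[
\|N_j-N'\|\le2.5\sqrt k\,\eps\kappa\le0.0025.
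\]
So $N'$ has rank $j$ and spans $\ker F_j$. For $v\in\ker F_j$ we get $\|N_j^Tv\|\ge(0.32-0.005)\|v\|$. The sketch $S=N_j^T$ therefore satisfies, for every $f$,
\begin{equation}\label{eq:selfsketch}
\sigma\ge0.3,\qquad\tau_f\le3.5,\qquad\|S\|_F\le\sqrt k,\qquad\omega\le0.01.
\end{equation}

If $j<k$, Lemma~\ref{lem:sketch}(c) applies to the next update and gives $\|N_j^Tz_0\|\le14\sqrt k\,\eps\kappa\|z_0\|$. The columns of $N_j$ have norm at least $1/3$. Hence the inner products of the new normalized column with the old ones form a vector of norm at most $42\sqrt k\,\eps\kappa$. This proves~\eqref{eq:induction} for $j+1$.

At $j=k$ we may take $\chi=3.2\sqrt k$. By~\eqref{eq:selfsketch} and Lemma~\ref{lem:sketch}(b), we may take $\vartheta=5.6$. Thus $\chi\vartheta\le18\sqrt k$ and $32\chi\vartheta\eps\kappa<1$. Condition~\eqref{eq:residuals} holds by~\eqref{eq:cols} and Lemma~\ref{lem:lift}, so Theorem~\ref{thm:pbe} gives the result.
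\end{proof}

\subsection{The lower bound}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $a=4/\kappa_0\in[\eps,1]$ and $\mu=\eps/(a\sqrt m)\le1$. Fix a unit vector $b'\in\R^{n-1}$, and consider the problems
\[
A=\begin{bmatrix}a&-t^T\\0&O\end{bmatrix},\qquad U=V=e_1,\qquad b=\begin{bmatrix}0\\b'\end{bmatrix},
\]
where $O$ is orthogonal and $\|t\|\le1$. Write $B=A+UV^T$. Orthogonal transformations that fix $e_1$ reduce $A$ to $\bigl[\begin{smallmatrix}a&-\|t\|\\0&1\end{smallmatrix}\bigr]\oplus I$. It follows that
\[
1\le\|A\|\le1.62,\quad\|A^{-1}\|\le1.62/a,\quad\|F\|\le2,\quad\|B\|\le2.3,\quad\|B^{-1}\|\le1.62.
\]
Thus $\kappa\le\kappa_0$ and $\cond(B)\le4$.

We choose $O$ and $t$ while answering the queries. At each moment they are defined on a subspace $\mathcal X\subset\R^{n-1}$, which $O$ maps isometrically onto a subspace $\mathcal Y$. Let $\delta$ be the distance from $b'$ to $\mathcal Y$. Initially $\mathcal X=\{0\}$ and $\delta=1$. Each query adds at most one dimension, so the assumption $n\ge m+q+3$ leaves room for all the choices below. A repeated query receives its earlier answer.

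\emph{A product with $(x_1,x')$.}
If $x'\notin\mathcal X$, let $w$ be the unit vector along the component of $x'$ orthogonal to $\mathcal X$. Set $t^Tw=0$, and let $Ow$ be a unit vector orthogonal to $\mathcal Y$ and to $b'$. The product is now determined, and we return it exactly. The distance $\delta$ does not change.

\emph{A solve with $(r_1,r')$.}
Write $r'=O\xi+r_\perp$ with $\xi\in\mathcal X$ and $r_\perp\perp\mathcal Y$. If $r_\perp=0$, return the exact solution $((r_1+t^T\xi)/a,\xi)$. Otherwise choose a unit vector $w\perp\mathcal X$ and a unit vector $h$ orthogonal to $\mathcal Y$, $r_\perp$ and $b'$. Define
\[
Ow=\frac{r_\perp/\|r_\perp\|+\mu h}{\sqrt{1+\mu^2}},\qquad t^Tw=\pm\frac1{\sqrt m},
\]
with the sign of $r_1+t^T\xi$ (either sign if this number is zero). Return $x=(x_1,x')$, where
\[
x'=\xi+\sqrt{1+\mu^2}\,\|r_\perp\|\,w,\qquad x_1=(r_1+t^Tx')/a.
\]
The first equation is solved exactly, and $Ox'-r'=\mu\|r_\perp\|h$. The choice of sign gives $|x_1|\ge\|r_\perp\|/(a\sqrt m)$. Hence
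\[
\|Ax-r\|=\mu\|r_\perp\|\le\eps|x_1|\le\eps\|A\|\|x\|,
\]
so the answer obeys Assumption~\ref{as:solver}. The component of $b'$ orthogonal to the old $\mathcal Y$ has norm $\delta$ and is orthogonal to $h$. Its inner product with $Ow$ is therefore at most $\delta/\sqrt{1+\mu^2}$ in modulus. The new distance is at least $\delta\mu/\sqrt{1+\mu^2}\ge\delta\mu/\sqrt2$.

\emph{The output.}
Treat $\widehat x=(\widehat x_1,\widehat x')$ as one more product. Then extend $O$ to an orthogonal matrix and set $t=0$ on $\mathcal X^\perp$. The vectors $w$ are orthonormal and at most $m$ of them have $t^Tw\ne0$, so $\|t\|\le1$. All the answers are consistent with the resulting $A$.

Since $O\widehat x'\in\mathcal Y$, the residual norm $\rho=\|b-B\widehat x\|$ satisfies $\rho\ge\delta\ge(\mu/\sqrt2)^m$. Moreover $\|\widehat x\|\le1.62(1+\rho)$, so the denominator of $\eta(\widehat x)$ is at most $2.62\cdot1.62(1+\rho)+1\le6(1+\rho)$. As $\delta\le1$, we conclude that
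\[
\eta(\widehat x)\ge\frac{\rho}{6(1+\rho)}\ge\frac{\delta}{12}\ge\frac1{12}\left(\frac{\eps\kappa_0}{4\sqrt{2m}}\right)^m\ge\frac1{12}\left(\frac{\eps\kappa_0}{6\sqrt m}\right)^m.\qedhere
\]
\end{proof}

\end{document}
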